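\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb,hyperref}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{prob}{Problem}

\newcommand{\E}{\mathbb E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calC}{\mathcal C}
\newcommand{\calX}{\mathcal X}
\newcommand{\eps}{\epsilon}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\davg}{d_{\mathrm{avg}}}
\newcommand{\favg}{f_{\mathrm{avg}}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\kl}{kl}

\title{Tight Bounds for Averaging, Sampling and Counting\\ the Vertices of a Crawled Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An algorithm is given one vertex of an unknown graph, and it may download the neighbor list of any vertex whose name it has seen. The graph has at most $n$ vertices, average degree at most $d$ and mixing time at most $t$. Chierichetti and Haddadan gave a lower bound of $\Omega(td\eps^{-2}\log\delta^{-1})$ downloads for estimating the average of a bounded function on the vertices, assuming $d=\omega(\log n)$ and $t=o(n/d^2)$.

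We remove both assumptions. The complexity is $\Theta(\min\{n,\,td\eps^{-2}\log\delta^{-1}\})$ for every $d\ge2$ and every $t$ above an absolute constant. We extend the lower bound to graphs of maximum degree $d$, and give a version for oracles that return a whole ball.

We also give matching bounds for sampling a nearly uniform vertex, and for two problems that Chierichetti and Haddadan left open: estimating the average degree and estimating the number of vertices. When $d\ge 6$ and $t$ is at least a constant times $\log n$, the complexity of the last problem is $\Theta(\min\{n,\,td\eps^{-2}+\eps^{-1}\sqrt{nt/\log(2+n/t)}\})$. The upper bound comes from a new algorithm.
\end{abstract}

\section{Introduction}

A researcher who wants to know how the users of a social network rate a film, or how many users there are, rarely holds a list of them. She holds one profile. Downloading it reveals the names of other profiles, which can be downloaded in turn. Since networks limit the rate of such requests, the cost of a statistic is the number of vertices that must be downloaded, or \emph{queried}, to compute it.

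\smallskip

The usual tool is a random walk. Chierichetti et al.~\cite{CDKLS} showed that a walk produces a nearly uniform vertex with about $\tmix\davg$ queries, where $\tmix$ is the mixing time and $\davg$ is the average degree. Chierichetti and Haddadan~\cite{CH} showed that $O(\tmix\davg\eps^{-2}\log\delta^{-1})$ queries estimate the average of scores in $[0,1]$ to within $\eps$, with probability $1-\delta$. Their main theorem is a matching lower bound for graphs on $\Theta(n)$ vertices with
\begin{equation}\label{eq:old}
\davg=\omega(\log n)\qquad\text{and}\qquad \tmix=o(n/\davg^2).
\end{equation}
The first condition excludes graphs of constant average degree, and the second excludes average degree $\sqrt n$ or more. Some restriction on $\eps$ and $\delta$ is also implicit, because $n$ queries solve every problem on $n$ vertices.

\smallskip

We show that this last obstruction is the only one. Whatever the parameters, one of two algorithms is optimal: run the walk, or download the whole graph.

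The proof in~\cite{CH} hides stars behind single edges of a random graph, and conditions~\eqref{eq:old} keep the algorithm from learning which edges are unusual. We keep the idea of hiding many vertices of low degree, but we attach each hidden piece by many edges to a single \emph{vertex}. Nothing distinguishes that vertex until it is queried. The rest of the graph can then be fixed and public, and conditions~\eqref{eq:old} are not needed.

\smallskip

The same construction gives tight bounds for sampling a vertex and for estimating the average degree. Estimating the number of vertices needs a second construction and a new algorithm.

\section{Preliminaries}

Graphs $G=(V,E)$ are simple, undirected and connected, with at least two vertices. We write $\vol=2|E|$ and $\davg=\vol/|V|$. The lazy walk stays put with probability $1/2$ and otherwise moves to a uniform neighbor. Its transition matrix is $P$, and its stationary distribution is $\pi(v)=\deg(v)/\vol$. As in~\cite{CH}, $\tmix$ is the least $\tau$ such that $|P^\tau(x,\cdot)-\pi|_1\le1/4$ for all $x$. For $\calF:V\to[0,1]$ we put $\favg=\sum_v\calF(v)/|V|$.

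Vertices have arbitrary distinct names. An algorithm may query the seed, or any vertex named in an earlier answer. A query to $v$ returns $\calF(v)$ and the set of names of the neighbors of $v$. Let $\calC(n,d,t)$ be the class of graphs with $|V|\le n$, $\davg\le d$ and $\tmix\le t$. The \emph{complexity} of a problem is the least $Q$ such that a randomized algorithm, knowing $n,d,t$, solves it on every graph of the class and from every seed, with at most $Q$ queries in every run.

Throughout, $n\ge200$ and $t\ge C_0$ are integers and $d\ge2$, where $C_0$ is a sufficiently large absolute constant. Note that every connected graph has $\davg\ge2-2/|V|$. All implied constants are absolute, and $\log$ has base two.

\smallskip

\textbf{Our Contribution.} Table~\ref{tab} compares our bounds with those of~\cite{CH}. We discuss each row below.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.6}
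\begin{tabular}{|l|c|c|}
\hline
& Lower bound of \cite{CH}, under \eqref{eq:old} & This paper\\
\hline
Average of a function & $\Omega(td\eps^{-2}\log\delta^{-1})$ & $\Theta(\min\{n,\,td\eps^{-2}\log\delta^{-1}\})$\\
\hline
Uniform sample & $\Omega(td)$ & $\Theta(\min\{n,\,td\log\eps^{-1}\})$\\
\hline
Average degree & $\Omega(td)$ & $\Theta(\min\{n,\,td\eps^{-2}\log\delta^{-1}\})$\\
\hline
Number of vertices & $\Omega(td)$ & $\Theta\big(\min\big\{n,\,\frac{td}{\eps^2}+\frac1\eps\sqrt{\frac{nt}{\log(2+n/t)}}\big\}\big)$\\
\hline
\end{tabular}
\caption{\label{tab}Numbers of queries. The last two lower bounds assume $d\ge6$. The last row is for constant $\delta$, and its lower bound assumes $t\ge C_0\log n$.}
\end{table}

\noindent\textbf{Downloads needed for the average of a function.} The upper bound is from~\cite{CH}, and our contribution is the lower bound outside the range~\eqref{eq:old}. We also treat stronger oracles, including the one that reveals the degrees of the neighbors, which is studied in~\cite{CDKLS,BEOF}. Ben-Eliezer et al.~\cite{BEOF} give a related lower bound for drawing many samples, which applies to random walk algorithms.

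\vspace{2mm}
\noindent\textbf{Downloads needed for a nearly uniform vertex.} The upper and lower bounds listed in~\cite{CH} differ by a factor $\log\eps^{-1}$. We show that this factor is necessary for algorithms with a fixed budget of queries.

\vspace{2mm}
\noindent\textbf{Downloads needed for the average degree.} Averaging $1/\deg$ along a walk is a standard estimator; see~\cite{KLS,BOP}. We show that it is optimal among all adaptive algorithms, jointly in $t,d,\eps$ and $\delta$.

\vspace{2mm}
\noindent\textbf{Downloads needed for the number of vertices.} Katzir et al.~\cite{KLS} count collisions among stationary samples. Kanade et al.~\cite{KMV} proved that their number of samples is optimal, and asked about the cost of mixing and about oracles that return whole neighborhoods. Ben-Hamou, Oliveira and Peres~\cite{BOP} found the optimal number of steps for algorithms that only observe random walks. On regular graphs it has order $t_{\mathrm{rel}}^{3/4}\sqrt n$, where $t_{\mathrm{rel}}$ is the relaxation time.

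The closest work is by Bressan, Peserico and Pretto~\cite{BPP}, on approximating a stationary probability of a reversible chain. They obtain upper and lower bounds of order $\sqrt{nt}$, up to logarithmic factors and the cost of mixing. Their lower bound, like ours, inflates a random regular graph and applies to estimating its size. We determine the logarithmic factor and the dependence on $\eps$ for the neighborhood oracle.

\subsection{Statement of Problems and Results}

\begin{prob}\label{p:avg}
Given a seed, output $\bar f$ such that $|\bar f-\favg|\le\eps$ with probability at least $1-\delta$.
\end{prob}

Our main result extends Theorem~2.3 of~\cite{CH} to the whole range.

\begin{theorem}\label{t:main}
For $0<\eps,\delta\le1/3$, the complexity of Problem~\ref{p:avg} is
\[
\Theta\big(\min\{n,\ td\,\eps^{-2}\log\delta^{-1}\}\big).
\]
The lower bound holds for the expected number of queries, for $\{0,1\}$-valued functions, and for a graph that is known up to isomorphism. If $td\le n$, this graph has $\Theta(n)$ vertices, $\davg=\Theta(d)$ and $\tmix=\Theta(t)$.
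\end{theorem}

That graph has vertices of very high degree, as it must when $t$ is constant. They can be avoided once $t$ is logarithmic. For an integer $R\ge1$, the \emph{radius-$R$ oracle} returns the subgraph induced by all vertices within distance $R$ of the queried one, together with their degrees and their values of $\calF$.

\begin{theorem}\label{t:robust}
Let $d\ge10$, $t\ge C_0\log n$ and $0<\eps,\delta\le1/3$. On the graphs of $\calC(n,d,t)$ with \emph{maximum} degree at most $d$, the expected number of queries needed for Problem~\ref{p:avg} is
\begin{itemize}
\item[(a)] $\Omega(\min\{n,\ td\eps^{-2}\log\delta^{-1}\})$ with the usual oracle;
\item[(b)] $\Omega(10^{-R}\min\{n/d,\ td\eps^{-2}\log\delta^{-1}\})$ with the radius-$R$ oracle.
\end{itemize}
\end{theorem}

\begin{prob}\label{p:sample}
Given a seed, output a vertex whose law is within total variation distance $\eps$ of uniform.
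\end{prob}

\begin{theorem}\label{t:sample}
For $0<\eps\le1/16$, the complexity of Problem~\ref{p:sample} is $\Theta(\min\{n,\ td\log\eps^{-1}\})$.
\end{theorem}

\begin{prob}\label{p:deg}
Given a seed, output $\bar d$ such that $|\bar d-\davg|\le\eps\,\davg$ with probability at least $1-\delta$.
\end{prob}

\begin{theorem}\label{t:deg}
For $d\ge6$, $0<\eps\le1/100$ and $0<\delta\le1/3$, the complexity of Problem~\ref{p:deg} is $\Theta(\min\{n,\ td\eps^{-2}\log\delta^{-1}\})$.
\end{theorem}

\begin{prob}\label{p:order}
Given a seed, output $\bar n$ such that $\big|\bar n-|V|\big|\le\eps|V|$ with probability at least $2/3$.
\end{prob}

\begin{theorem}\label{t:order}
For $d\ge6$, $t\ge C_0\log n$ and $0<\eps\le1/100$, the complexity of Problem~\ref{p:order} is
\[
\Theta\left(\min\left\{n,\ \frac{td}{\eps^2}+\frac1\eps\sqrt{\frac{nt}{\log(2+n/t)}}\right\}\right).
\]
The upper bound holds for all $d$ and $t$. It needs no bound on $|V|$: given only $d,t,\eps$, with probability at least $2/3$ the algorithm is correct and stops within the bound evaluated at $n=|V|$.
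\end{theorem}

\section{Proofs of the Main Theorems}

This section proves the lower bounds. The upper bounds are in Appendix~\ref{app}.

The plan is to encode $r$ bits in a graph. Each bit is stored behind a \emph{gate}, which is one unknown vertex in a \emph{cell} of $k\approx td$ vertices. Reading a bit then costs about $k$ queries, and averaging the bits requires reading about $\min\{r,\eps^{-2}\log\delta^{-1}\}$ of them. Since $rk\approx n$, the product is the bound we want. We first prove these two counting statements. We then describe the graphs and bound their mixing times.

\begin{lemma}\label{l:cells}
Consider disjoint cells of $k$ items, each containing one gate. A procedure probes items adaptively, and a probe tells whether the item is a gate. Call a cell \emph{closed} until its gate has been disclosed. Suppose that, given the past, the gate of a closed cell is always uniform among its unprobed items. If the expected number of probes is at most $Q$, then the expected number of probes that hit the gate of a closed cell is at most $4Q/k$.
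\end{lemma}

\begin{proof}
A probe into a closed cell with fewer than $k/2$ earlier probes hits with probability at most $2/k$. Such probes give at most $2Q/k$ hits in expectation. The expected number of cells that ever receive $k/2$ probes is at most $2Q/k$, and each gives at most one further hit.
\end{proof}

The next lemma is the classical sampling bound (see~\cite{CEG}). We include a proof because we need it for every $r$ and for the expected cost.

\begin{lemma}\label{l:bits}
Let $0<\eta\le2/5$ and $0<\delta\le1/3$. Suppose an algorithm estimates the mean of every $x\in\{0,1\}^r$ to within $\eta$, with probability at least $1-\delta$. Then on some $x$ it reads $\Omega(\min\{r,\eta^{-2}\log\delta^{-1}\})$ bits in expectation.
\end{lemma}

\begin{proof}
Put $B(\eta,\delta)=32\eta^{-2}\ln(4/\delta)$, and first let $r\ge B(\eta,\delta)$. Draw the bits independently, all with mean $p_+$ or all with mean $p_-$, where $p_\pm=1/2\pm9\eta/8\in[0.05,0.95]$. By Hoeffding's inequality, under $p_+$ the mean of $x$ exceeds $1/2+\eta$ except with probability $e^{-r\eta^2/32}\le\delta/4$. The case of $p_-$ is symmetric. So comparing the output with $1/2$ identifies the sign, with error at most $\delta'=5\delta/4\le5/12$.

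Write $\kl$ for the relative entropy of two Bernoulli laws. By the chain rule, the relative entropy of the two transcripts is $\kl(p_+,p_-)=O(\eta^2)$ times the expected number of distinct bits read under $p_+$. By data processing it is at least $\kl(1-\delta',\delta')=\Omega(\log\delta^{-1})$. This proves the claim for $r\ge B(\eta,\delta)$.

If $B(2/5,1/3)\le r<B(\eta,\delta)$, increase $\eta$ and $\delta$ until $B(\eta,\delta)=r$; the first case gives $\Omega(r)$. For the remaining, bounded, values of $r$, telling $0^r$ from $1^r$ requires reading a bit with probability at least $1/3$.
\end{proof}

We use two published results. In the second, eigenvalues are those of the non-lazy simple walk, and one copy of the eigenvalue $1$ is called trivial.

\begin{theorem}[Peres and Sousi~\cite{PS}]\label{t:PS}
For the lazy walk on any graph, $\tmix=O(\max\E_x\tau_A)$. Here $\tau_A$ is the hitting time of $A$, and the maximum is over all vertices $x$ and all sets $A$ with $\pi(A)\ge1/4$.
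\end{theorem}

\begin{theorem}[Friedman~\cite{Fr}; see also~\cite{Bo}]\label{t:Fr}
The following hold with probability tending to $1$ as $m\to\infty$. The $4$-regular multigraph defined by two independent uniform permutations of $[m]$ has all nontrivial eigenvalues in $[-0.9,0.9]$. For even $m$, a uniform simple cubic graph on $[m]$ has all nontrivial eigenvalues in $[-0.95,0.95]$.
\end{theorem}

Our bounds on mixing times all go through the following variant of the forget time of Lov\'asz and Winkler~\cite{LW}.

\begin{lemma}\label{l:forget}
Suppose that for each starting vertex there is a stopping time of mean at most $T$, and that the laws of the stopped positions are pairwise within total variation distance $1/2$. Then $\tmix=O(T)$.
\end{lemma}

\begin{proof}
Let $\pi(A)\ge1/4$ and $g=\mathbf 1_A-\pi(A)$. Since $g$ has mean zero, there is a function $u$ with $(I-P)u=g$. For every stopping time $\tau$ of finite mean, optional stopping gives
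\[
u(x)=\E_xu(X_\tau)+\E_x\sum_{i<\tau}g(X_i).
\]
Let $\omega=\max u-\min u$. The given stopping times yield $\omega\le\omega/2+2T$, so $\omega\le4T$. Taking $\tau=\tau_A$ yields $\pi(A)\,\E_x\tau_A\le\omega$. Hence $\E_x\tau_A\le16T$, and Theorem~\ref{t:PS} applies.
\end{proof}

The following construction replaces the decoration of~\cite{CH}.

\begin{defin}
\textbf{The Gate Construction.} Fix integers $k,D\ge1$, a \emph{host} graph $H$, and a vertex $v$ of degree at least $D$ in $H$. To \emph{activate} $v$, add $10k$ \emph{hidden} vertices named $(v,1),\dots,(v,10k)$. Split them as evenly as possible into $\min\{D,10k\}$ binary trees, each complete except possibly for its last level, and join every root to $v$. This adds $10k$ vertices and $10k$ edges.
\end{defin}

The seed will be in the host. With the usual oracle, no vertex hidden behind $v$ can be queried before $v$ is. Call a step of the lazy walk a \emph{host move} if it traverses an edge of $H$.

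\begin{lemma}\label{l:moves}
Activate any set of vertices of degree at least $D$. The host moves form a non-lazy simple random walk on $H$. The expected time until the next host move is $2$ from a host vertex that is not activated, and $O(1+k/D)$ from every other vertex.
\end{lemma}

\begin{proof}
Every excursion into a tree returns to the host vertex where it began, which gives the first claim. In a tree with $m$ vertices, a subtree rooted at depth $i$ has at most $2m/2^i$ vertices. If a subtree has $m'$ vertices, the lazy walk goes from its root to the parent of that root in expected time $2(2m'-1)$. Summing over depths, the walk leaves the tree in expected time $O(m)=O(1+k/D)$ from any vertex. An activated vertex has at least as many host neighbors as hidden neighbors. So the expected number of excursions from it before a host move is at most one.
\end{proof}

We now choose the host. Let $C_1$ be a large absolute constant, with $C_0\ge4C_1$, and put
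\[
D=\min\{\lfloor d/2\rfloor,\lfloor n/24\rfloor\},\qquad
k=\min\{D\lfloor t/C_1\rfloor,\lfloor n/24\rfloor\},\qquad
r=\lfloor n/(12k)\rfloor.
\]
Then $1\le D\le k$, $r\ge2$, and
\begin{equation}\label{eq:par}
k=\Theta(\min\{n,td\}),\qquad rk=\Theta(n).
\end{equation}
Let $H$ be the complete bipartite graph between $D$ \emph{hubs} and $rk$ \emph{candidates}. The seed is a hub.

\begin{lemma}\label{l:hub}
Activating any $yr$ candidates, where $0\le y\le1$, gives a graph in $\calC(n,d,t)$. With $a=1+D/(rk)\in[1,2]$, it satisfies
\begin{equation}\label{eq:counts}
|V|=rk(a+10y),\qquad \davg=\frac{2(D+10y)}{a+10y}.
\end{equation}
\end{lemma}

\begin{proof}
Counting vertices and edges gives~\eqref{eq:counts}, so $|V|\le12rk\le n$ and $\davg\le2D\le d$. Stop the walk at the first host move that ends at a hub. This takes at most two host moves, and the hub is uniform whatever the starting vertex. Lemmas~\ref{l:moves} and~\ref{l:forget} give $\tmix=O(k/D)$, which is at most $t$ if $C_1$ is large.
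\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:main}]
Suppose an algorithm solves Problem~\ref{p:avg} with at most $Q$ queries in expectation. We use it to average an unknown $x\in\{0,1\}^r$. Split the candidates into $r$ cells of size $k$. Choose an independent uniform gate in each cell, and activate it. All graphs obtained in this way are isomorphic. Let $\calF=x_i$ on the vertices hidden behind the $i$th gate, and $\calF=0$ on the host.

Then $\favg$ is the mean of $x$ times the known factor $10/(a+10)\ge5/6$. So the output determines the mean of $x$ to within $6\eps/5\le2/5$. To simulate the oracle, we need to read $x_i$ only when the $i$th gate is queried. By Lemma~\ref{l:cells} we read at most $4Q/k$ bits in expectation, for every $x$. Lemma~\ref{l:bits} and~\eqref{eq:par} now give
\begin{equation}\label{eq:final}
Q=\Omega\big(k\min\{r,\ \eps^{-2}\log\delta^{-1}\}\big)=\Omega\big(\min\{n,\ td\eps^{-2}\log\delta^{-1}\}\big).
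\end{equation}

Finally let $td\le n$. Then $D=\Theta(d)$ and $k/D=\Theta(t)$, and $\davg=\Theta(d)$ by~\eqref{eq:counts}. Let $U$ be the set hidden behind one gate. It has $\pi(U)\le1/2$, degree sum at least $10k$, and at most $D$ outgoing edges. Start the walk from $\pi$ conditioned on $U$. Its law is always at most $\pi/\pi(U)$, so each step exits $U$ with probability at most $D/(20k)$. At time $\tmix$ it is outside $U$ with probability at least $3/8$. Hence $\tmix=\Omega(k/D)=\Omega(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:robust}]
This proof uses a different host, with its own values of $D,k,r$. For each even $m\ge4$, fix a simple cubic graph $\calX_m$ on $m$ vertices whose nontrivial eigenvalues have modulus at most an absolute constant $\lambda<1$. Theorem~\ref{t:Fr} provides these for large $m$. For the finitely many other $m$, take any connected non-bipartite cubic graph.

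The host has vertex set $\calX_r\times\calX_s\times[D]$, and $(u,v,i)$ is adjacent to $(u',v',i')$ when $u\sim u'$ and $v\sim v'$. It is $9D$-regular. Call each set $\{(u,v)\}\times[D]$ a \emph{class}. There is one cell for each $u$.
\begin{itemize}
\item In case (a), its items are the $k=sD$ vertices with first coordinate $u$. We activate a uniformly chosen one.
\item In case (b), its items are the $k=s$ classes with first coordinate $u$. We activate every vertex of a uniformly chosen one.
\end{itemize}
The choices are independent. In both cases the graph has $11rsD$ vertices and maximum degree at most $10D$, and each cell hides $10sD$ vertices.

Take $D=\min\{\lfloor d/10\rfloor,\lfloor n/200\rfloor\}$. Let $s$ be the largest even number with $k/D\le t/C_1$ and $44sD\le n$. Let $r$ be the largest even number with $11rsD\le n$. Then $r,s\ge4$ and $rsD=\Theta(n)$.

Under host moves the three coordinates evolve independently. So after $\ell=O(\log n)$ host moves the position is within total variation distance $1/4$ of uniform on the host. For each $u$, only one value of $v$ carries activated vertices. Conditioning on the first coordinate, the position after $j$ host moves is therefore activated with probability at most $1/s+\lambda^j$. By Lemma~\ref{l:moves}, and since $k/D\le s$, the expected time for $\ell$ host moves is
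\[
O\big(\ell+(1+\ell/s)(1+k/D)\big)=O(\log n+k/D).
\]
By Lemma~\ref{l:forget}, $\tmix\le t$ if $C_0$ and $C_1$ are large.

Encode $x\in\{0,1\}^r$ as before, so that $\favg$ is $10/11$ times its mean. In case (a), \eqref{eq:par} holds, and hence so does~\eqref{eq:final}.

In case (b), answer a query to a host vertex by probing all classes within distance $R$ of it, and reading the bit of every gate found. For a hidden vertex, do the same around the host vertex it hangs from. This determines the answer, and it takes at most $\sum_{j\le R}9^j\le10^R$ probes. Here $rk=\Theta(n/D)$ and $k=\Theta(\min\{tD,n/D\})$. Lemmas~\ref{l:cells} and~\ref{l:bits} give
\[
10^RQ=\Omega(\min\{n/D,\ tD\eps^{-2}\log\delta^{-1}\}).
\]
The claim follows because $D\le d$, and $D=\Omega(d)$ or $D=\Omega(n)$.
\end{proof}

For the next two proofs we return to the host of Lemma~\ref{l:hub}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:sample}]
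An algorithm that sometimes misses all gates might compensate in its other runs. To rule this out, we compare many graphs at once through an alternating sum, as in the polynomial method for decision trees.

Suppose an algorithm solves Problem~\ref{p:sample} with at most $Q$ queries. We may assume $Q\le rk/2$. Put $h=\min\{r,\lfloor\log_{16}\eps^{-1}\rfloor\}\ge1$ and $g=\lfloor r/h\rfloor\ge r/(2h)$. Choose disjoint sets $\Gamma_1,\dots,\Gamma_h$ of $g$ candidates each, uniformly at random. For $S\subseteq[h]$, obtain $G_S$ by activating $\bigcup_{i\in S}\Gamma_i$. By Lemma~\ref{l:hub}, $G_S\in\calC(n,d,t)$.

Run the algorithm on all the $G_S$ with the same coins. Let $I_S$ indicate that its output on $G_S$ lies in the host. The host is a fraction $\rho/(\rho+|S|)$ of $G_S$, where $\rho=(D+rk)/(10kg)\le h$. So $\E I_S$ is within $\eps$ of this fraction. By partial fractions,
\[
\sum_{S\subseteq[h]}(-1)^{|S|}\frac{\rho}{\rho+|S|}=\frac{h!}{(\rho+1)\cdots(\rho+h)}\ge\binom{2h}{h}^{-1}\ge4^{-h}.
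\]
Since $\eps\le16^{-h}$, it follows that
\begin{equation}\label{eq:alt}
\E\sum_S(-1)^{|S|}I_S\ge4^{-h}-2^h\eps\ge8^{-h}.
\end{equation}

Fix the coins and the sets $\Gamma_i$. If the run on $G_S$ queries no vertex of $\Gamma_i$, then the run on $G_{S\triangle\{i\}}$ is identical to it. Pairing $S$ with $S\triangle\{i\}$ for the least such $i$ cancels their terms. So only runs that meet all $h$ sets contribute to the sum.

Now fix $S$ alone. Given the memberships of the candidates queried so far, a new candidate lies in $\bigcup_i\Gamma_i$ with probability at most $r/(rk-Q)\le2/k$. The run therefore meets all $h$ sets with probability at most $\binom Qh(2/k)^h\le(2eQ/(hk))^h$. Summing over the $2^h$ sets $S$ and using~\eqref{eq:alt}, we get $(4eQ/(hk))^h\ge8^{-h}$. Thus $Q\ge hk/(32e)$, and~\eqref{eq:par} completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:deg}]
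Choose cells and gates as for Theorem~\ref{t:main}, but activate the $i$th gate only if $x_i=1$. Then~\eqref{eq:counts} holds with $y$ the mean of $x$. Since $D\ge3$, for $y\in[0,1]$ we have
\[
-\frac{\partial}{\partial y}\ln\davg=\frac{10(D-a)}{(D+10y)(a+10y)}\ge\frac{10(D-2)}{12(D+10)}\ge\frac1{16}.
\]
A correct output determines $\ln\davg$ to within $2\eps$, and hence $y$ to within $32\eps\le2/5$. Again $x_i$ is read only when the $i$th gate is queried, so~\eqref{eq:final} follows.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:order}]
On the graphs of the last proof, a correct estimate of $|V|$ determines $y$ to within $2\eps$. This gives $\Omega(\min\{n,td\eps^{-2}\})$. So we may assume $t\le\eps^2n$. For a small absolute constant $c$, redefine
\[
k=\Big\lfloor\frac{ct}{\log(2+n/t)}\Big\rfloor,\qquad N=\Big\lfloor\frac n{8k+2}\Big\rfloor,\qquad N'=\lceil(1+3\eps)N\rceil.
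\]
We have $k\ge1$ if $C_0\ge1/c$. Since $k\le c\eps^2n$, we can make $\eps^2N$ larger than any given constant. In particular $N'\le(1+4\eps)N$. It remains to prove a lower bound of $\Omega(\min\{n,\sqrt{nk}/\eps\})$.

\smallskip
\emph{The graphs.} For $m\in\{N,N'\}$, take $m$ stars with $4k$ leaves each. Split the leaves of each star into four cells of size $k$, labeled $(i,+)$ and $(i,-)$ for $i=1,2$. Choose an independent uniform gate in every cell, and independent uniform permutations $\alpha_1,\alpha_2$ of the stars. Join the gate of cell $(i,+)$ of star $v$ to the gate of cell $(i,-)$ of star $\alpha_i(v)$. Give the stars uniformly random distinct names from $[2N]$, and name each vertex by its star and its position in it. The seed is the center of the first star. The resulting graph $G_m$ is simple, has $m(4k+1)\le n$ vertices, and has average degree below $3$.

Let $W$ be the transition matrix of the multigraph defined by $\alpha_1,\alpha_2$. On leaving a center, the walk enters a gate with probability $1/k$. It then crosses the path of length three that contains this gate with probability $1/3$. So the centers at which successive excursions end form a chain with matrix
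\[
\Big(1-\frac1{3k}\Big)I+\frac1{3k}W.
\]
Each step of this chain takes expected time $O(1)$, as does reaching a center initially. By Theorem~\ref{t:Fr}, with probability at least $0.99$ its nontrivial eigenvalues lie in $[0,1-1/(30k)]$. It is then within total variation distance $1/4$ of uniform after $O(k\log m)$ steps. Lemma~\ref{l:forget} gives
\[
\tmix=O(k\log(n/k))=O(ct\log(2/c)),
\]
which is at most $t$ for small $c$. Thus $G_m\in\calC(n,d,t)$ with probability at least $0.99$.

\smallskip
\emph{Indistinguishability.} Suppose an algorithm solves Problem~\ref{p:order} with $Q$ queries, and enforce this budget on all graphs. Call a query an \emph{exposure} if it hits the gate of a closed cell. An exposure reveals one value of some $\alpha_i$ or $\alpha_i^{-1}$, and it discloses the gate at the other end. The gates of the cells that remain closed are still uniform among their unqueried leaves. By Lemma~\ref{l:cells}, there are at most $4Q/k$ exposures in expectation.

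Put $h=\lfloor400Q/k\rfloor$. If $h>N/4$ then $Q=\Omega(n)$, so assume $h\le N/4$. Abort the algorithm instead of answering exposure number $h+1$. This happens with probability at most $0.01$. Since $(1+\eps)N<(1-\eps)N'$, the truncated algorithm identifies $m$ with probability at least $2/3-0.02$ in both cases. Its two transcripts are therefore at total variation distance at least $1/4$.

Consider an exposure of $\alpha_i$ or $\alpha_i^{-1}$, made when $b\le h$ stars have been seen and $j$ values of $\alpha_i$ are known. The other endpoint is uniform among $m-j$ stars, of which $b-j$ have been seen. So it has been seen before with probability $p_m=(b-j)/(m-j)$. Given whether this happens, the law of the answer does not depend on $m$. Neither does the law of any other answer, or the chance that a query is an exposure. We have $p_N\le h/N\le1/4$ and
\[
0\le p_N-p_{N'}=p_N\,\frac{N'-N}{N'-j}\le6\eps p_N.
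\]
Hence, when $p_N>0$,
\[
\kl(p_{N'},p_N)\le\frac{(p_N-p_{N'})^2}{p_N(1-p_N)}\le\frac{48\eps^2h}{N},
\]
and the relative entropy is zero otherwise. By the chain rule, the relative entropy of the transcripts is at most $48\eps^2h^2/N$. Pinsker's inequality gives $h=\Omega(\sqrt N/\eps)$. Therefore $Q=\Omega(k\sqrt N/\eps)=\Omega(\sqrt{nk}/\eps)$.
\end{proof}

\section{Conclusion}

The number of downloads needed to average a bounded function is now known up to a constant factor, jointly in the order, the average degree, the mixing time, the accuracy and the confidence. We obtained matching bounds for sampling and for the average degree, and, with constant confidence, for the number of vertices.

\smallskip

Some questions remain. For the number of vertices, we have not determined the dependence on $\delta$, or the complexity when $t=o(\log n)$. The graphs behind the second term of Theorem~\ref{t:order} are sparse, so a promise that $\davg$ is large might reduce that term. We also do not know whether the cap $n/d$ in Theorem~\ref{t:robust}(b) is optimal.

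\appendix
\section{Appendix}\label{app}

Answers are cached, so no algorithm makes more than $|V|$ queries. Let $t\ge\tmix$. Any two rows of $P^t$ are within total variation distance $1/4$. So after $jt$ steps the walk can be coupled with a stationary one, except with probability $4^{-j}$. The eigenvalues $1=\lambda_1>\lambda_2\ge\dots\ge0$ of $P$ satisfy $\lambda_2^t\le1/4$, and therefore $1-\lambda_2\ge3/(4t)$.

Let $f_j$ be the coefficients of a function $f$ in an eigenbasis that is orthonormal in $L^2(\pi)$. For a stationary walk, the covariance of $f(X_0)$ and $f(X_i)$ is $\sum_{j\ge2}f_j^2\lambda_j^i$. Summing geometric series gives
\begin{equation}\label{eq:var}
\Var\sum_{i=1}^Tf(X_i)\le2T\sum_{j\ge2}\frac{f_j^2}{1-\lambda_j}\le3tT\,\E_\pi f^2,
\qquad
\Var\sum_{i=1}^Tf(X_{it})\le2T\,\E_\pi f^2.
\end{equation}

\subsection{Upper Bounds in Theorems~\ref{t:main}, \ref{t:sample} and~\ref{t:deg}}\label{app:std}

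These use the standard reweighting and rejection algorithms~\cite{KLS,CDKLS,CH}. We give short proofs that they work within a fixed budget.

\smallskip
\textbf{Averages.} Walk for $4t$ steps, and then for $T=\lceil2000td\eps^{-2}\rceil$ more steps $X_1,\dots,X_T$. For $\varphi:V\to[0,1]$, let $Z_\varphi=T^{-1}\sum_i\varphi(X_i)/\deg(X_i)$. At stationarity, the mean of $\davg Z_\varphi$ is the uniform average of $\varphi$. Its variance is at most $3t\davg/T$, by~\eqref{eq:var} and $\E_\pi\deg^{-2}\le\E_\pi\deg^{-1}=1/\davg$. By Chebyshev's inequality and the coupling, with probability at least $0.9$,
\begin{equation}\label{eq:dbar}
|\davg Z_1-1|\le\eps/4\qquad\text{and}\qquad|\davg Z_\calF-\favg|\le\eps/4.
\end{equation}
Then $\bar f=Z_\calF/Z_1$ and $\bar d=1/Z_1$ are both correct. The median of $O(\log\delta^{-1})$ independent repetitions fails with probability at most $\delta$.

\smallskip
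\textbf{Sampling.} After every $t$ steps make a \emph{trial}, which succeeds with probability $1/\deg$ of the current vertex. Output the position at the $L$th success, where $L=\lceil\log(2/\eps)\rceil$.

Let $A$ be the diagonal matrix with entries $1/\deg(v)$. The positions at successes form a chain with matrix $B=P^t\sum_{i\ge0}((I-A)P^t)^iA$. From $\pi AP^t=\pi-\pi(I-A)P^t$ we get $\pi AB=\pi A$, so the uniform distribution is stationary for $B$. Also, $B$ is $P^t$ times a stochastic matrix, so its rows are within distance $1/4$ of each other. The output is thus within $4^{-L}\le\eps/2$ of uniform.

Divide the trials into blocks of $T+2$, where $T=\lceil128d\rceil$. Given the past, the last $T$ positions of a block can be coupled with stationary ones, except with probability $1/16$. At stationarity, the sum of their success probabilities has mean $T/\davg$ and variance at most $2T/\davg$. So it is at least $64$, except with probability $1/16$. Hence each block contains a success with conditional probability at least $1/2$. Stop after $16L$ blocks, and output the seed if there were fewer than $L$ successes. By Hoeffding's inequality this adds at most $4^{-L}\le\eps/2$ to the error. The number of queries is $O(tdL)$. \qed

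\subsection{Upper Bound in Theorem~\ref{t:order}}

Compute $\bar d$ by one run of the estimator above, and condition on~\eqref{eq:dbar}. In particular $\davg/2\le\bar d\le2\davg$. It remains to estimate $\vol$.

If $w\ge0$ is a known vector of total mass $|w|$, then $\E_\pi[w/\deg]=|w|/\vol$, and a walk estimates this mean. The variance is small if the walk seldom returns to the support of $w$. We grow $K$ successive shells of mass around a root. A walk of length about $t$ must divide its time among them, so a random shell receives only a $1/K$ share. This is where the logarithm is gained.

The shells are built with the filling rule~\cite{BC}. Its local implementation resembles the push procedure of~\cite{ACL}.

\smallskip
\textbf{Filling.} Give each vertex the capacity $\kappa(v)=1+\deg(v)/\bar d$. Fix a root $x$, and start with settled mass $\sigma=0$. Phase $j=1,2,\dots$ places mass $M_j=2^jt$ at the root, so that $\mu_0=M_j\mathbf 1_x$. For $i=0,\dots,t$ it performs the pointwise updates
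\[
a_i=\min\{\mu_i,\ \kappa-\sigma\},\qquad\sigma\leftarrow\sigma+a_i,\qquad\mu_{i+1}=(\mu_i-a_i)P.
\]
It then discards $\mu_{t+1}$, and keeps $\sigma$ for the next phase. The $j$th \emph{shell} is $w_j^x=\sum_{i=0}^ta_i$. It is a deterministic function of $x$, and $\sum_jw_j^x\le\kappa$.

If $\sigma(v)+\mu_i(v)\le1$, all the mass arriving at $v$ settles, and we need not query $v$. Otherwise we query $v$, and afterwards $\sigma(v)\ge1$. So phases $1,\dots,j$ use at most $M_1+\dots+M_j\le2M_j$ queries.

\smallskip
\textbf{One stage.} For an integer $K\ge1$, put $q=2^Kt$. Stage $K$ does the following.
\begin{enumerate}
\item Run breadth-first search for $16q$ queries. If it exhausts the graph, output $|V|$ and halt.
\item Choose $J\in[K]$ uniformly, and put $r=2^{K-J}$. Let $x_1,\dots,x_r$ be the positions of a stationary walk at times $t,2t,\dots,rt$.
\item Fill separately from each root, and put $w=\sum_{b=1}^rw_J^{x_b}$.
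\item With an independent stationary walk, compute $\displaystyle Y=\frac1{q|w|}\sum_{i=1}^q\frac{w(X_i)}{\deg(X_i)}$.
\end{enumerate}
Since $rM_J=q$, the stage uses $O(q)$ queries once the two starting vertices are available.

\begin{lemma}\label{l:stage}
If $|V|\ge16q$, then $\E[\vol\cdot Y]=1$ and
\[
\Var(\vol\cdot Y)\le\frac{64t}q+\frac{384\,t|V|}{q^2K}.
\]
\end{lemma}

\begin{proof}
\emph{Mass.} Let $j\le K$. At the end of phase $j$, let $U$ be the set where $\sigma=\kappa$. Its total capacity is at most $2q$, so $\pi(U)\le2q\bar d/\vol\le4q/|V|\le1/4$. The unsettled mass $\mu_t-a_t$ is supported on $U$ and is at most $M_jP^t(x,\cdot)$. Since $P^t(x,U)\le1/4+1/8$, we get $|w_j^x|\ge M_j/2$. Hence $|w|\ge q/2$ always.

\smallskip
\emph{Energy of a shell.} Put $\gamma=1-1/(2t)$ and $\Lambda=\sum_{l\ge0}\gamma^lP^l$. For row vectors $\mu,\nu$ define
\[
\langle\mu,\nu\rangle=\sum_y(\mu\Lambda)(y)\frac{\nu(y)}{\deg(y)}.
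\]
By reversibility this is an inner product. For $\nu\ge0$ and $f=\nu/\deg$ it satisfies
\begin{equation}\label{eq:ip}
\|\nu\|^2=\vol\sum_j\frac{f_j^2}{1-\gamma\lambda_j},\qquad\langle\pi,\nu\rangle=\frac{2t|\nu|}{\vol}.
\end{equation}
In phase $j$, induction gives $M_jP^l(x,\cdot)=\mu_l+\sum_{i<l}a_iP^{l-i}$ for $l\le t$. Using $a_l\le\mu_l$, and multiplying by further powers of $P$ when $l>t$, we obtain for every $l\ge0$
\[
\sum_{i\le\min\{l,t\}}a_iP^{l-i}\le M_jP^l(x,\cdot).
\]
Multiply by $\gamma^l$ and sum over $l$. Since $\gamma^i\ge1/2$ for $i\le t$, this gives $w_j^x\Lambda\le2M_j\mathbf 1_x\Lambda$ pointwise. Therefore
\begin{equation}\label{eq:dom}
\langle w_j^x,\nu\rangle\le2M_j\langle\mathbf 1_x,\nu\rangle\qquad\text{for all }\nu\ge0.
\end{equation}
Take $\nu=w_j^x$, divide by $M_j$, and sum over $j$ using $\sum_jw_j^x\le\kappa$. Averaging over $x\sim\pi$, and using $|\kappa|\le3|V|$, gives
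\begin{equation}\label{eq:shells}
\sum_{j=1}^K\frac{\E_x\|w_j^x\|^2}{M_j}\le2\langle\pi,\kappa\rangle\le\frac{12t|V|}{\vol}.
\end{equation}
Next take $\nu=\bar w_j:=\E_xw_j^x$ in~\eqref{eq:dom} and average. This gives
\begin{equation}\label{eq:mean}
\|\bar w_j\|^2\le2M_j\langle\pi,\bar w_j\rangle\le\frac{4tM_j^2}{\vol}.
\end{equation}

\emph{Energy of the sum.} Apply the second inequality of~\eqref{eq:var} to each coordinate of $x\mapsto w_J^x$, in an orthonormal basis for $\langle\cdot,\cdot\rangle$. We get
\[
\E\big[\|w\|^2\mid J\big]\le r^2\|\bar w_J\|^2+2r\,\E_x\|w_J^x\|^2.
\]
Substitute $r=q/M_J$ and average over $J$. By~\eqref{eq:shells} and~\eqref{eq:mean},
\begin{equation}\label{eq:energy}
\vol\cdot\E\|w\|^2\le4tq^2+24t|V|q/K.
\end{equation}

\emph{Variance.} Given $w$, the mean of $\vol\cdot Y$ is $1$. For $j\ge2$ we have $1-\gamma\lambda_j\le1-\lambda_j+1/(2t)\le2(1-\lambda_j)$. So~\eqref{eq:var} and~\eqref{eq:ip} give
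\[
\Var(\vol\cdot Y\mid w)\le\frac{4\,\vol\,\|w\|^2}{q|w|^2}\le\frac{16\,\vol\,\|w\|^2}{q^3}.
\]
Taking expectations and using~\eqref{eq:energy} proves the lemma.
\end{proof}

\textbf{The algorithm.} Obtain two vertices by independent walks of length $4t$ from the seed, and use them as the two starting vertices in every stage. Except with probability $2/256$, they agree with independent stationary vertices under a coupling, so we analyze the algorithm with the latter. We will only take union bounds over stages, so reusing them is harmless.

Let $C=2^{20}$, let $K_0$ be least with $2^{K_0}\ge C\eps^{-2}$, and put $n_K=\eps^24^KKt/C$. Run stages $K=K_0,K_0+1,\dots$. After each one compute $\bar n=1/(\bar dY)$, which is $\infty$ if $Y=0$. Output $\bar n$ as soon as $\bar n\le n_K/200$.

A stage with $|V|\le16q$ gives the exact answer, so consider the other stages. Suppose $n_K<|V|$. Stopping at stage $K$ requires $\vol\cdot Y\ge100|V|/n_K$, which has probability at most $n_K/(100|V|)$ by Markov's inequality. Since $n_{K+1}\ge4n_K$, these probabilities sum to less than $0.02$.

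Suppose instead $n_K\ge|V|$. By Lemma~\ref{l:stage} and Chebyshev's inequality, $|\vol\cdot Y-1|>\eps/4$ has probability at most
\[
\frac{16}C\Big(64\cdot2^{K_0-K}+384\,\frac{|V|}{n_K}\Big).
\]
These probabilities sum to less than $0.01$.

With probability at least $1-0.1-2/256-0.03>2/3$, none of the bad events occurs. The output is then exact, or it satisfies
\[
\frac{\bar n}{|V|}=\frac{\davg/\bar d}{\vol\cdot Y}\in[1-\eps,\,1+\eps].
\]
Moreover, the algorithm stops no later than the first $K\ge K_0$ with $n_K\ge400|V|$. This condition reads $4^KK\ge z$, where $z=400C|V|/(\eps^2t)$. So the last stage has $2^K=O\big(2^{K_0}+\sqrt{z/\log(2+z)}\big)$. The costs of the stages grow geometrically, and $z\ge|V|/t$. Including the computation of $\bar d$, the number of queries is
\[
O\left(\frac{td}{\eps^2}+\frac1\eps\sqrt{\frac{|V|\,t}{\log(2+|V|/t)}}\right).
\]
This expression increases with $|V|$. When $|V|\le n$ is known, we cut the algorithm off at its value for $n$ and obtain a fixed budget. \qed

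\end{document}
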